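\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\wt}{\widetilde}
\newcommand{\oo}{\overline}
\newcommand{\A}{\mathscr{A}}

\title{Freeness of automata groups via the shift on dual orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D'Angeli and Rodaro showed that an automaton group has a non-trivial relation exactly when a suitable periodic point has a finite orbit under the enriched dual. For bireversible transducers they refined this to an equivalence of six conditions, two of which involve an explicit constant. We prove both theorems directly from the definitions, using one colouring of the tree and one repeated factor in a word. The proof gives all six conditions for every invertible transducer, with a smaller constant that does not depend on the alphabet.
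\end{abstract}

\section{Introduction}
Groups generated by Mealy machines became prominent with Grigorchuk's group of intermediate growth. Free groups turned out to be hard to realize in this way, and the examples of Glasner and Mozes \cite{GM} and of Vorobets and Vorobets \cite{VV} rely on the dual machine. D'Angeli and Rodaro \cite{DR} made this connection into a criterion. Their general theorem \cite[Theorem 3]{DR} says that a word $y$ in the states and their inverses has finite order if and only if $y^{\omega}$ has a finite orbit under the enriched dual. Their theorem for bireversible machines \cite[Theorem 6]{DR} says that a relation is also detected by a finite orbit at any essentially non-trivial point, or by a plateau of explicit length in a function $\chi$ measuring the smallest orbits of reduced words. Their proofs use a description of the relations as a maximal invariant language, inverse limits of powers of the machine, minimal inverse automata, and a count of transducers with a given input automaton.

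The first theorem has other proofs. For invertible reversible machines it was found independently by Klimann, Picantin and Savchuk \cite[Proposition 7]{KPS}. Their argument, like its variant in \cite{Kl17}, is the shortest that we know: it lists the machines of bounded size up to isomorphism and finds two powers of $y$ that name the same state. D'Angeli, Francoeur, Rodaro and W\"achter \cite{DFRW1} extended the theorem to semigroups through a general duality between sets of state sequences and sets of inputs. That duality \cite[Propositions 2.4 and 3.1]{DFRW1} also implies the equivalence of conditions i), v) and vi) of Theorem~\ref{thm:six} below for all invertible machines; see \cite{DFRW2} for more on finite orbits. We know of no later proof of the two quantitative conditions.

In Section~\ref{sec:main} we prove both theorems without comparing or counting machines, and without using any of the results above. For the first, we colour the tree so that $y$ acts faithfully on the colours, and this action is read off from the shift. For the second, we observe that along a plateau of $\chi$ each letter of a dual image is forced by the $m$ letters before it, so that any repeated factor of length $m$ closes up into a periodic point. The second argument has familiar ingredients. Comparing the orbit of a word with the orbits of its prefixes and suffixes is a technique of \cite{Kl12,KPS}. Francoeur and Mitrofanov \cite[Section 3]{FM} describe orbits of periodic points by their factors of bounded length. The use of a repeated factor goes back to Morse and Hedlund \cite{MH}. What we add is the colouring, and the application of these ingredients to the minimum $\chi$.

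\section{Preliminaries}\label{sec:prelim}
Let $\A$ be an invertible transducer with finite non-empty state set $Q$ and alphabet $A$. Thus for $q\in Q$ and $a\in A$ there is exactly one edge $q\xrightarrow{a|b}p$, and for fixed $q$ the map $a\mapsto b$ is a permutation. For each such edge we add the edge $q^{-1}\xrightarrow{b|a}p^{-1}$, obtaining a transducer on $\wt Q=Q\sqcup Q^{-1}$. For $q\in\wt Q$ and $u\in A^*$ we write
$$
q\xrightarrow{\;u\,|\,u^{q}\;}q|_u
$$
for the path from $q$ with input $u$. The map $u\mapsto u^q$ is a permutation of $A^*$ that preserves lengths and prefixes, with inverse $u\mapsto u^{q^{-1}}$. Words over $\wt Q$ act from left to right, $u^{vw}=(u^v)^w$, which is the order in which the dual reads them. A \emph{relation} is a word that acts trivially. The group generated by $\A$ is $G=F_Q/N$, where $N$ is the image of the set of relations in the free group $F_Q$. As in \cite{DR}, \emph{free} means free on $Q$, that is, $N=1$. We write $\oo w$ for the reduced form of $w$.

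A point $\xi\in\wt Q^{\omega}$ is \emph{essentially non-trivial} if the reduced forms of its prefixes have unbounded length, and \emph{essentially trivial} otherwise. The definition in \cite{DR} asks that these reduced forms accumulate on the boundary of $F_Q$. This is the same condition, since $F_Q$ with its boundary is compact and the points of $F_Q$ are isolated. If $\oo y\neq1$, then every point $xy^{\omega}$ is essentially non-trivial, because the elements $xy^k$ of $F_Q$ are pairwise distinct.

\subsection{Orbits of the enriched dual}
For a finite or infinite word $w=q_1q_2\ldots$ over $\wt Q$ and $u\in A^*$, let $w|_u$ be the word whose $k$-th letter is $q_k|_{u^{q_1\ldots q_{k-1}}}$. For a finite word $v$ and $a\in A$ we have
\begin{equation}\label{eq:rules}
(vw)|_u=v|_u\;w|_{u^v},\qquad\qquad (ua)^v=u^v\,a^{v|_u}.
\end{equation}
The first rule restates the definition. The second is clear when $v$ is a letter, and follows in general from the first by induction on $|v|$. The \emph{orbit} of $w$ is
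$$
O(w)=\{w|_u : u\in A^*\},
$$
and for $n\ge1$ we put
$$
\chi(n)=\min\{|O(w)| : w\in\wt Q^{n}\text{ reduced}\}.
$$

These are the objects of \cite{DR}. The maps $w\mapsto w|_a$, $a\in A$, generate the semigroup of the enriched dual $(\partial\A)^-$, and $O(w)$ is the vertex set of the orbital graph issuing from $w$. If $\A$ is bireversible, these maps are bijections, so a finite orbit is also invariant under their inverses. In that case the Schreier graph of $w$ is finite exactly when $O(w)$ is, and then the two have the same vertices. In particular $\chi$ is then the function $\chi_{\wt\A}$ of \cite{DR}.

\section{Freeness and finite orbits on the boundary}\label{sec:main}
We start with the general characterization, which is \cite[Theorem 3]{DR}.

\begin{theorem}\label{thm:order}
Let $\A$ be invertible and $y\in\wt Q^{+}$. Then $y^r$ is a relation for some $r\ge1$ if and only if $O(y^{\omega})$ is finite. In particular, $G$ is not free if and only if $O(y^{\omega})$ is finite for some $y$ with $\oo y\neq1$.
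\end{theorem}
\begin{proof}
Put $\xi=y^{\omega}$ and $X=O(\xi)\times A$. Colour the non-empty words by the surjection
$$
\kappa\colon A^+\to X,\qquad \kappa(ua)=(\xi|_u,\,a).
$$
Define $T$ on $\wt Q^{\omega}\times A$ by $T(z\eta,a)=(\eta,a^z)$, where $|z|=|y|$. Since $\xi=y\xi$, the rules \eqref{eq:rules} give $\xi|_u=y|_u\,\xi|_{u^y}$ and $(ua)^y=u^ya^{y|_u}$. Hence
$$
\kappa(t^y)=T(\kappa(t))\qquad\text{for all }t\in A^+ .
$$
As $y$ permutes $A^+$, it follows that $T(X)=X$.

If $O(\xi)$ is finite, then $T$ permutes the finite set $X$, so $T^r$ is the identity on $X$ for some $r\ge1$. Then $y^r$ preserves colours, so it does not change the last letter of any word. Since it preserves prefixes, it changes no letter at all, and it is a relation.

Conversely, if $y^r$ is a relation, then $T^r$ is the identity on $X$. So every point of $O(\xi)$ has period $r|y|$, and $O(\xi)$ is finite.

The last statement follows because $F_Q$ is torsion-free.
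\end{proof}
\noindent The proof shows that the order of $y$ in $G$ equals the order of $T$ on $X$.

\subsection{Essentially non-trivial points and the function $\chi$}
Orbits do not grow when we pass to a factor or to the reduced form.

\begin{lemma}\label{lem:factor}
Let $w$ be a finite or infinite word over $\wt Q$.
\begin{enumerate}
\item[i)] If $f$ is a finite factor of $w$, then restriction to the positions occupied by $f$ maps $O(w)$ onto $O(f)$. In particular, $\chi$ is non-decreasing.
\item[ii)] If $w$ is finite, then $|O(\oo w)|\le|O(w)|$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) If $w=vfv'$, then by \eqref{eq:rules} the word $w|_u$ carries $f|_{u^v}$ in these positions, and $u^v$ ranges over all of $A^*$.

ii) If $w=vqq^{-1}v'$, then $u^{vqq^{-1}}=u^v$. So erasing the two positions of $qq^{-1}$ from $w|_u$ leaves $v|_u\,v'|_{u^v}=(vv')|_u$. This maps $O(w)$ onto $O(vv')$, and we iterate.
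\end{proof}

The next lemma turns a plateau of $\chi$ into a periodic point.

\begin{lemma}\label{lem:window}
Let $m\ge1$ and $\ell=(2|Q|)^m$. If $\chi(m+\ell)=\chi(m)$, then there is a word $y$ with $1\le|y|\le\ell$ such that $y^{\omega}$ is reduced and $|O(y^{\omega})|=\chi(m)$.
\end{lemma}
\begin{proof}
Choose a reduced word $w$ of length $m+\ell$ with $|O(w)|=\chi(m)$. If $f$ is a factor of $w$ with $|f|\ge m$, then $\chi(m)\le|O(f)|\le|O(w)|$ by Lemma~\ref{lem:factor}, so $|O(f)|=\chi(m)$. In particular, when $|f|=m+1$, the surjection from $O(f)$ to the orbit of the prefix of $f$ of length $m$ is a bijection. In other words:
\begin{itemize}
\item[$(*)$] if $f$ is a factor of $w$ of length $m+1$, then each word of $O(f)$ is determined by its first $m$ letters.
\end{itemize}

There are $\ell+1$ positions in $w$ for a factor of length $m$, and only $\ell$ words of that length. So some word $z$ of length $m$ occurs twice: $w$ has a factor $yz$ that begins with $z$, where $1\le|y|\le\ell$. Since $z$ is a prefix of $yz$, it is a prefix of every $y^kz$, and so $yz$ is a prefix of $y^{\omega}$. By periodicity, every factor of $y^{\omega}$ of length $m+1$ occurs in $yz$, hence in $w$.

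Since $m+1\ge2$, this shows that $y^{\omega}$ is reduced. By Lemma~\ref{lem:factor}\,i) and $(*)$, it also shows that if two points of $O(y^{\omega})$ agree in $m$ consecutive positions, then they agree in the next one. So a point of $O(y^{\omega})$ is determined by its first $m$ letters, and $|O(y^{\omega})|=|O(z)|=\chi(m)$.
\end{proof}

We can now prove the second characterization. For bireversible $\A$ and
$$
\ell_m=\bigl(2^m|A|\,|Q|^m\bigr)^{|A|}
$$
it is \cite[Theorem 6]{DR}, with the conditions in the same order. The role of $m$ is left implicit there. Example~\ref{ex} shows that it must be quantified as it is here.

\begin{theorem}\label{thm:six}
Let $\A$ be invertible, and for each $m\ge1$ fix an integer $\ell_m\ge(2|Q|)^m$. Consider the following conditions.
\begin{enumerate}
\item[i)] Some essentially non-trivial point has a finite orbit.
\item[ii)$_m$] There is a reduced word $xy$, with $y$ non-empty, such that $|x|+|y|\le m+\ell_m$ and $|O(xy^{\omega})|=\chi(m)$.
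\item[iii)$_m$] $\chi(m+i)=\chi(m)$ for $0\le i\le\ell_m$.
\item[iv)$_m$] $\chi(m+i)=\chi(m)$ for all $i\ge0$.
\item[v)] $O(y^{\omega})$ is finite for some non-empty reduced word $y$.
\item[vi)] $G$ is not free.
\end{enumerate}
For each $m$, conditions ii)$_m$, iii)$_m$ and iv)$_m$ are equivalent. They hold for some $m$ if and only if any one, and then all, of i), v) and vi) hold. In v) and vi) the words correspond: $y$ satisfies v) exactly when some power $y^r$ is a non-trivial relation.
\end{theorem}
\begin{proof}
An essentially non-trivial point $\xi$ has, for each $n$, a prefix $p$ with $|\oo p|\ge n$. By Lemma~\ref{lem:factor},
\begin{equation}\label{eq:bound}
\chi(n)\le|O(\oo p)|\le|O(p)|\le|O(\xi)|.
\end{equation}
$ii)_m\Rightarrow iv)_m$. Apply \eqref{eq:bound} to $\xi=xy^{\omega}$ and recall that $\chi$ is non-decreasing.\\
$iv)_m\Rightarrow iii)_m$. This is immediate.\\
$iii)_m\Rightarrow ii)_m$ and $v)$. This is Lemma~\ref{lem:window}, with $x$ empty.\\
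$v)\Rightarrow i)$. The point $y^{\omega}$ is essentially non-trivial.\\
$i)\Rightarrow iv)_m$ for some $m$. By \eqref{eq:bound} the non-decreasing integer sequence $\chi$ is bounded, so it is eventually constant.\\
$v)\Leftrightarrow vi)$. This and the last sentence follow from Theorem~\ref{thm:order}, since $N\neq1$ exactly when there is a non-empty reduced relation.
\end{proof}

In \cite{DR} the constant $(2^m|A|\,|Q|^m)^{|A|}$ enters as a bound for the number of transducers with a given input automaton. An input automaton with $c$ states has $(|A|!)^c$ invertible output labellings, and we do not see how to reach that constant by counting them. Lemma~\ref{lem:window} avoids the question and shows that the constant is valid.

\subsection{Some consequences and an example}
The proofs of both theorems are complete at this point. Combining them also bounds the length of a relation.

\begin{corollary}
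If $\chi(m+(2|Q|)^m)=\chi(m)$, then $G$ has a non-trivial relation $y^r$ with $|y|\le(2|Q|)^m$ and $r\le(|A|\,\chi(m))!$.
\end{corollary}
\begin{proof}
Take $y$ from Lemma~\ref{lem:window}. Its order is that of a permutation of $O(y^{\omega})\times A$.
\end{proof}

The points excluded from condition i) carry no information. This is \cite[Theorem 5]{DR} for bireversible machines, where it is proved by an induction on inverse trees, and the general case follows from the duality of \cite{DFRW1}. Here is a direct argument.

\begin{proposition}
If $\A$ is invertible, then every essentially trivial point has a finite orbit.
\end{proposition}
\begin{proof}
Let $R$ be the finite set of reduced forms of the prefixes of $\xi=q_1q_2\ldots$. The $k$-th letter of $\xi|_u$ is $q_k|_{u^p}$, where $p=\oo{q_1\ldots q_{k-1}}\in R$. So $\xi|_u$ is determined by the map $R\times\wt Q\to\wt Q$, $(p,q)\mapsto q|_{u^p}$, and there are finitely many such maps.
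\end{proof}

Finally, we show that $m$ cannot be chosen arbitrarily in Theorem~\ref{thm:six}, and that the equality $\chi(m)=\chi(m+1)$ does not imply iv)$_m$.

\begin{example}\label{ex}
Let $A=\mathbb Z_3$ and $Q=\{s_p:p\in\mathbb Z_3\}$, with edges
$$
s_p\xrightarrow{a|a+p}s_{p-a},\qquad\text{and hence}\qquad s_p^{-1}\xrightarrow{a|a-p}s_{-p-a}^{-1}.
$$
This transducer is bireversible, and $\chi(1)=3$. Take a reduced word of length two with indices $p,q$, and put $d=q-p$. As the input letter $a$ varies, the new first index takes all three values, while the new difference does not depend on $a$. This gives the following table.
$$
\begin{array}{l|cccc}
\text{word} & s_p^{-1}s_q & s_ps_q^{-1} & s_ps_q & s_p^{-1}s_q^{-1}\\ \hline
\text{new difference} & d & -d & d-p & p-d\\
\text{size of the orbit} & 3 & 6 & 9 & 9
\end{array}
$$
So $\chi(2)=3$. Every reduced word of length three has a factor of one of the last three types, so $\chi(3)\ge6$ and iv)$_1$ fails. On the other hand, the first column shows that $s_0^{-1}s_1$ adds $1$ to every letter. Its cube is therefore a relation, and vi) holds.
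\end{example}

\section{Open Problems}
\begin{prob}
Can the length $(2|Q|)^m$ in Lemma~\ref{lem:window} be replaced by a polynomial in $m$, $|Q|$ and $|A|$, at least for bireversible transducers?
\end{prob}

\end{document}
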